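\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\PV}{P.V.}
\numberwithin{equation}{section}

\title[A short proof of uniqueness in the real line]{A short proof of uniqueness for linear integro-differential equations in the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{integro-differential operators, uniqueness, ground state representation, nondegeneracy.}

\begin{document}

\begin{abstract}
We give a short proof of Felipe-Navarro's uniqueness theorem for the nonlocal equation $L\varphi-c(x)\varphi=0$ in $\R$ when a positive solution exists. The proof consists of completing a square and computing one integral by scaling. It needs no maximum principle, no regularity theory, and no a priori bound on the quotient of the two solutions, and it treats both alternatives of the theorem at once. It also removes all the hypotheses on the potential and the lower ellipticity bound on the kernel. The same argument applies to odd solutions.
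\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

This note concerns the question of when two solutions of
\begin{equation}\label{eq:linear}
L\varphi-c(x)\varphi=0\quad\text{in }\R,
\end{equation}
one of them positive, must be proportional. Here
\[
L\varphi(x)=\PV\int_\R\big(\varphi(x)-\varphi(y)\big)K(x-y)\,dy .
\]
The question arises in the study of monotone solutions $u$ of $Lu=f(u)$. The derivative $u'$ solves \eqref{eq:linear} with $c=f'(u)$, and an affirmative answer means that $u$ is nondegenerate.

For the Laplacian, the problem is tied to De Giorgi's conjecture through the work of Berestycki, Caffarelli, and Nirenberg \cite{BCN}. For the fractional Laplacian it can be treated by local extension, see Cabr\'e and Sol\`a-Morales \cite{CSM} and Cabr\'e and Sire \cite{CS}. Hamel, Ros-Oton, Sire, and Valdinoci \cite{HRSV} found a way to avoid the extension for compactly supported kernels in the plane. Felipe-Navarro \cite{FN} adapted their method to kernels with heavy tails in the line.

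We consider measurable kernels with
\begin{equation}\tag{K1}\label{K1}
K(z)=K(-z)>0 .
\end{equation}
The ellipticity condition in \cite{FN} is
\begin{equation}\tag{K2}\label{K2}
\lambda|z|^{-1-2s}\le K(z)\le\Lambda|z|^{-1-2s},\qquad 0<\lambda\le\Lambda,
\end{equation}
of which we will only need the upper half,
\begin{equation}\tag{K3}\label{K3}
K(z)\le\Lambda|z|^{-1-2s}.
\end{equation}
The theorem we reprove is the following.

\begin{theorem}[{\cite[Theorem 1.1]{FN}}]\label{thm:FN}
Let $s\in[1/2,1)$, and let $K$ satisfy \eqref{K1} and \eqref{K2}. Let $w>0$ and $v$ be $C^{1,\alpha}$ solutions of \eqref{eq:linear}, with $\alpha>2s-1$. Suppose that one of the following holds, for some positive constants $\beta_0,c_0,R_0,C$:
\begin{itemize}
\item $w$ and $v$ are bounded, $\|c\|_{C^{\beta_0}(\R)}<\infty$, and $c\le-c_0$ outside $[-R_0,R_0]$;
\item $C^{-1}\le w\le C$ in $\R$, and $\|v\|_{L^\infty(-R,R)}\le CR^{s-1/2}$ for all $R>1$.
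\end{itemize}
Then $v/w$ is constant.
\end{theorem}

Both alternatives are special cases of a single statement. Given $s\in(0,1)$, we call $\varphi$ \emph{admissible} if
\[
\varphi\in C^{1,\alpha}_{\rm loc}(\R)\ \text{ for some }\alpha\in(0,1),\ \alpha>2s-1,
\qquad\text{and}\qquad
\int_\R\frac{|\varphi(y)|}{(1+|y|)^{1+2s}}\,dy<\infty .
\]
These are the usual conditions under which $L\varphi$ is defined pointwise.

\begin{theorem}\label{thm:main}
Let $s\in(0,1)$, let $K$ satisfy \eqref{K1} and \eqref{K3}, and let $c:\R\to\R$ be any function. Let $w$ and $v$ be admissible, with
\begin{equation}\label{eq:hyp}
w>0,\qquad Lw-cw\ge0,\qquad Lv-cv=0
\end{equation}
in $\R$. Suppose that, for some constant $M$,
\begin{equation}\label{eq:growth}
|v(x)|\le M(1+|x|)^{s-1/2}\quad\text{for all }x\in\R .
\end{equation}
Then $v/w$ is constant.
\end{theorem}

Let us explain where the simplification comes from. As in \cite{HRSV,FN}, we test the equation for $\sigma=v/w$ with $\eta^2\sigma$, where $\eta$ is a cut-off function. Those papers then apply the Cauchy--Schwarz inequality, which leaves an error term with the weight
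\[
\big(\sigma(x)+\sigma(y)\big)^2\,w(x)\,w(y).
\]
This weight is hard to control where $w$ is small. In the first alternative of Theorem~\ref{thm:FN}, it is handled in \cite{FN} by proving that $\sigma$ is bounded. That takes a maximum principle outside an interval and global Schauder estimates, and it is the reason for the hypotheses on $c$. If one completes the square instead, the weight in the error term is exactly
\[
\sigma(x)\,\sigma(y)\,w(x)\,w(y)=v(x)\,v(y),
\]
from which $w$ has disappeared. With a logarithmic cut-off this error tends to zero, by a single change of variables. This last step replaces both the estimates on cross-shaped sets in \cite[Section 4]{FN} and the two-stage limit in \cite[Section 5]{FN}.

\begin{remark}\label{rem:credit}
The tools we use are known. The equation for $\sigma$ and the test function come from \cite{HRSV}. Completing the square is the computation behind the nonlocal ground state representation of Frank, Lieb, and Seiringer \cite[Section 4]{FLS}, who credit a special case to Loss; see also \cite{FS}. Lemma~\ref{lem:quotient} amounts to writing that representation once around $w$ and once around $v$. Logarithmic cut-offs are classical.

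The closest results in spirit are Pinchover's Liouville comparison theorem \cite{P} for second order operators, and its version on graphs by Das, Keller, and Pinchover \cite{DKP}. The latter paper covers the discrete fractional Laplacian on $\mathbb Z$, with the same exponent as in \eqref{eq:growth}. These works pass to the positive part of the solution and then invoke criticality theory. Theorem~\ref{thm:main} is a continuous nonlocal counterpart, proved without either step. Our contribution is the observation that these ideas reduce Theorem~\ref{thm:FN} to the two elementary lemmas below. We prove both in full, and no result from the literature is used.
\end{remark}

The argument also yields the theorem on odd solutions \cite[Theorem 1.4]{FN}, again with no hypothesis on $c$. Note that a kernel satisfying \eqref{K2} is unbounded.

\begin{theorem}\label{thm:odd}
Let $s\in(0,1)$, and let $K$ satisfy \eqref{K1} and \eqref{K3} and be nonincreasing and unbounded in $(0,\infty)$. Let $w$ and $v$ be odd admissible functions such that \eqref{eq:hyp} holds in $(0,\infty)$ for some function $c$, and \eqref{eq:growth} holds. Then $v$ is a constant multiple of $w$.
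\end{theorem}

As a consequence, nondegeneracy does not require the sign conditions $f'(\pm1)<0$ and $f'(0)<0$ of \cite[Theorems 1.3 and 1.5]{FN}. Since we do not assume a lower bound on $K$, we state the regularity of $u$ as a hypothesis.

\begin{corollary}\label{cor:nondeg}
Let $s\in[1/2,1)$, let $K$ satisfy \eqref{K1} and \eqref{K3}, and let $f\in C^1$. Let $u$ be a bounded solution of $Lu=f(u)$ in $\R$ with $\|u'\|_{C^{1,\alpha}(\R)}<\infty$ for some $\alpha\in(2s-1,1)$. Let $v$ be a bounded admissible solution of $Lv=f'(u)v$ in $\R$. Then $v$ is a multiple of $u'$ in each of the following cases:
\begin{itemize}
\item[(a)] $u'>0$ in $\R$;
\item[(b)] $u$ is even, $u'<0$ in $(0,\infty)$, $v$ is odd, and $K$ is nonincreasing and unbounded in $(0,\infty)$.
\end{itemize}
\end{corollary}

Section~\ref{sec:quotient} contains the inequality for the quotient, and Section~\ref{sec:integral} the estimate for the cut-off. They are combined in Section~\ref{sec:proof} to prove Theorems~\ref{thm:FN} and~\ref{thm:main}. Odd solutions and the corollary are treated in Section~\ref{sec:odd}.

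\section{Preliminary result: An inequality for the quotient of solutions}\label{sec:quotient}

The next lemma bounds the energy of the quotient by a quantity that involves neither $w$ nor $c$.

\begin{lemma}\label{lem:quotient}
Assume \eqref{K1} and \eqref{K3}. Let $w$ and $v$ be admissible and satisfy \eqref{eq:hyp} in $\R$, and set $\sigma=v/w$. Then, for every continuous $\eta$ with compact support,
\begin{multline}\label{eq:key}
\iint\big(\eta(x)\sigma(x)-\eta(y)\sigma(y)\big)^2\,w(x)w(y)\,K(x-y)\,dx\,dy\\
\le\iint\big(\eta(x)-\eta(y)\big)^2\,|v(x)v(y)|\,K(x-y)\,dx\,dy .
\end{multline}
\end{lemma}

\begin{proof}
To avoid principal values, let $L_m$ be the operator with kernel $K_m=\min\{K,m\}$. By \eqref{K3}, $K=K_m$ for $|z|\ge\delta_m:=(\Lambda/m)^{1/(1+2s)}$. Hence, for admissible $\varphi$ and $x$ in a compact set,
\[
|L\varphi(x)-L_m\varphi(x)|\le\int_0^{\delta_m}|2\varphi(x)-\varphi(x+z)-\varphi(x-z)|\,K(z)\,dz\le C\delta_m^{1+\alpha-2s}.
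\]
So $L_m\varphi\to L\varphi$ locally uniformly as $m\to\infty$.

From the definition of $L_m$,
\begin{equation}\label{eq:sigma}
w(x)L_mv(x)-v(x)L_mw(x)=\int\big(\sigma(x)-\sigma(y)\big)\,w(x)w(y)\,K_m(x-y)\,dy .
\end{equation}
Multiply by $2\eta^2(x)\sigma(x)$ and integrate in $x$. The resulting double integral converges absolutely, because $v$ and $w$ are admissible and $K_m(x-y)\le C_m(1+|y|)^{-1-2s}$ for $x$ in the support of $\eta$. We may therefore symmetrize in $x$ and $y$, and we get
\begin{align*}
E_m&:=2\int\eta^2\sigma\,(wL_mv-vL_mw)\,dx\\
&\phantom{:}=\iint\big(\eta^2(x)\sigma(x)-\eta^2(y)\sigma(y)\big)\big(\sigma(x)-\sigma(y)\big)\,w(x)w(y)\,K_m(x-y)\,dx\,dy .
\end{align*}
Now use the identity
\[
(pa-qb)^2=(p^2a-q^2b)(a-b)+(p-q)^2ab
\]
with $p=\eta(x)$, $q=\eta(y)$, $a=\sigma(x)$, $b=\sigma(y)$. Since $ab\,w(x)w(y)=v(x)v(y)$ and $0\le K_m\le K$, it gives
\begin{multline*}
\iint\big(\eta(x)\sigma(x)-\eta(y)\sigma(y)\big)^2\,w(x)w(y)\,K_m(x-y)\,dx\,dy\\
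\le E_m+\iint\big(\eta(x)-\eta(y)\big)^2\,|v(x)v(y)|\,K(x-y)\,dx\,dy .
\end{multline*}
Finally, by \eqref{eq:hyp},
\[
\lim_{m\to\infty}E_m=2\int\eta^2\sigma\,(wLv-vLw)\,dx=-2\int\eta^2\sigma^2\,w\,(Lw-cw)\,dx\le0,
\]
and \eqref{eq:key} follows from Fatou's lemma.
\end{proof}

\section{An integrability bound for the kernel}\label{sec:integral}

The exponent $s-1/2$ is the one that makes the following integral invariant under dilations, which is why a logarithmic cut-off is the right choice.

\begin{lemma}\label{lem:cutoff}
Let $s\in(0,1)$. For $N\ge1$ and $r>0$, set $\zeta_N(r)=\max\{0,\,1-|\log r|/N\}$. Then
\[
\int_0^\infty\!\!\int_0^\infty\big(\zeta_N(r)-\zeta_N(\rho)\big)^2\,\frac{(r\rho)^{s-1/2}}{|r-\rho|^{1+2s}}\,d\rho\,dr\le\frac{C_s}{N},
\]
where $C_s$ depends only on $s$.
\end{lemma}

\begin{proof}
The integrand is symmetric, and it vanishes unless $r$ or $\rho$ lies in $[e^{-N},e^N]$. Also, $|\zeta_N(r)-\zeta_N(\rho)|\le|\log(\rho/r)|/N$. Substituting $\rho=rt$, we bound the integral by
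\[
\frac{2}{N^2}\int_{e^{-N}}^{e^N}\frac{dr}{r}\int_0^\infty\frac{t^{s-1/2}\log^2t}{|1-t|^{1+2s}}\,dt
=\frac4N\int_0^\infty\frac{t^{s-1/2}\log^2t}{|1-t|^{1+2s}}\,dt .
\]
The last integral is finite, since its integrand behaves like $t^{s-1/2}\log^2t$ at $0$, like $|1-t|^{1-2s}$ at $1$, and like $t^{-s-3/2}\log^2t$ at infinity.
\end{proof}

\section{Proof of Theorems~\ref{thm:FN} and~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:quotient} with $\eta(x)=\zeta_N(1+|x|)$. Write $r=1+|x|$ and $\rho=1+|y|$, so that $|x-y|\ge|r-\rho|$. By \eqref{K3} and \eqref{eq:growth},
\[
|v(x)v(y)|\,K(x-y)\le\Lambda M^2\,\frac{(r\rho)^{s-1/2}}{|r-\rho|^{1+2s}} .
\]
Using Lemma~\ref{lem:cutoff} in each of the four quadrants of the $(x,y)$-plane, we see that the right-hand side of \eqref{eq:key} is at most $4\Lambda M^2C_s/N$. As $N\to\infty$ we have $\eta\to1$ pointwise, so Fatou's lemma gives
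\[
\iint\big(\sigma(x)-\sigma(y)\big)^2\,w(x)w(y)\,K(x-y)\,dx\,dy=0 .
\]
Since $w$ and $K$ are positive and $\sigma$ is continuous, $\sigma$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FN}]
In both alternatives $w$ is bounded and $v$ satisfies \eqref{eq:growth}: in the first because $s\ge1/2$, and in the second by taking $R=2(1+|x|)$. In particular both functions are admissible, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} includes the case $s<1/2$ stated in the footnote to \cite[Theorem 1.1]{FN}. The proof also covers the kernels of mixed order in \cite[Theorem 5.2]{FN}, that is,
\[
K(z)\le\Lambda_1|z|^{-1-2s}+\Lambda_2|z|^{-1-2\bar s},\qquad s\le\bar s<1,
\]
provided that $\alpha>2\bar s-1$. Indeed, $K-K_m$ is still supported in an interval $[-\delta_m,\delta_m]$ with $\delta_m\to0$, we have $K(z)\le C|z|^{-1-2\bar s}$ there, and $K_m(z)\le C_m(1+|z|)^{-1-2s}$ in $\R$. So Lemma~\ref{lem:quotient} holds. Since \eqref{eq:growth} implies the same bound with $\bar s$ in place of $s$, it remains to apply Lemma~\ref{lem:cutoff} once with each exponent.
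\end{remark}

\section{Odd solutions: Proof of Theorem~\ref{thm:odd} and Corollary~\ref{cor:nondeg}}\label{sec:odd}

As in \cite{FN}, we fold the integrals onto the half-line. The zero of $w$ at the origin causes no difficulty, because $\zeta_N$ vanishes near that point.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
For $x,y>0$ with $x\ne y$, set $\sigma(x)=v(x)/w(x)$ and
\[
k(x,y)=K(x-y)-K(x+y),\qquad k_m(x,y)=K_m(x-y)-K_m(x+y).
\]
Since $K_m$ is even and nonincreasing in $(0,\infty)$, the kernel $k_m$ is symmetric and $0\le k_m(x,y)\le K_m(x-y)$. Moreover, $k_m\to k$ pointwise. As $v$ and $w$ are odd, for $x>0$ we have
\begin{align*}
w(x)L_mv(x)-v(x)L_mw(x)&=\int_\R\big(v(x)w(y)-w(x)v(y)\big)K_m(x-y)\,dy\\
&=\int_0^\infty\big(\sigma(x)-\sigma(y)\big)\,w(x)w(y)\,k_m(x,y)\,dy .
\end{align*}
This is \eqref{eq:sigma} on the half-line. The rest of the proof of Lemma~\ref{lem:quotient} now applies word for word to any continuous $\eta$ with compact support in $(0,\infty)$. It gives \eqref{eq:key} with both integrals taken over $(0,\infty)^2$, and with $k(x,y)$ in place of $K(x-y)$ on the left.

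Since $v$ is $C^1$ and $v(0)=0$, condition \eqref{eq:growth} implies $|v(x)|\le M'x^{s-1/2}$ for all $x>0$ and some $M'$. Take $\eta=\zeta_N$. By Lemma~\ref{lem:cutoff} the right-hand side is at most $\Lambda M'^2C_s/N$, and Fatou's lemma gives
\[
\int_0^\infty\!\!\int_0^\infty\big(\sigma(x)-\sigma(y)\big)^2\,w(x)w(y)\,k(x,y)\,dx\,dy=0 .
\]
Fix $x_0>0$. As $K$ is nonincreasing and unbounded, there is $\delta\in(0,x_0/2)$ with $K(2\delta)>K(x_0)$. For $x,y\in(x_0-\delta,x_0+\delta)$ we then have $k(x,y)\ge K(2\delta)-K(x_0)>0$. Hence $\sigma$ is locally constant, and so constant, in $(0,\infty)$. By oddness, $v$ is a multiple of $w$ in all of $\R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nondeg}]
We have
\[
Lu(x)=\int_0^\infty\big(2u(x)-u(x+z)-u(x-z)\big)K(z)\,dz .
\]
The $x$-derivative of the bracket is bounded by $C\min\{1,z^{1+\alpha}\}$, so we may differentiate under the integral sign. This gives $Lu'=f'(u)u'$. The function $v$ satisfies \eqref{eq:growth}, since it is bounded and $s\ge1/2$. Case (a) now follows from Theorem~\ref{thm:main} with $w=u'$, and case (b) from Theorem~\ref{thm:odd} with $w=-u'$.
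\end{proof}

\end{document}
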